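\documentclass[aps,onecolumn]{revtex4}

\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sharp trade-off between speed, robustness and noise in multimode quantum control by using inverse scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A state transfer through a noisy intermediate mode should be fast, should tolerate errors in the coupling strength, and should leave that mode nearly empty. Here, we construct resonant pulses which meet the three demands together. For a duration $T$ and a total coupling $g_0$, the error is $e^{-rg_0T+o(g_0T)}$ throughout any prescribed window of coupling strengths. The time-integrated population of the intermediate mode is asymptotically $1/\sigma$ times the minimum allowed without any robustness. The pair $(r,\sigma)$ can be any point of an explicit curve, and $\sigma$ can be arbitrarily close to one. We prove that this curve is optimal among real resonant pulses which do not reverse. Any other pulses, with arbitrary phases and detunings, are matched in both respects with at most twice the duration. In an optomechanical system, the protocol needs neither a direct coupling between the cavities nor an adiabatic elimination, and we bound the thermal noise which it adds to the transferred state.
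\end{abstract}

\maketitle

\section{Introduction}

Adiabatic passage along a dark state is a standard way to connect two quantum systems through a lossy third one \cite{VitanovRMP}. In optomechanics, it converts a state between two cavities which share a mechanical oscillator \cite{WangClerk,Tian}. It has two merits: the result depends only weakly on the coupling strength, and the intermediate mode is hardly excited. Both are paid for with time. Shortcuts to adiabaticity (STA) reduce this time by cancelling the nonadiabatic transitions at the nominal coupling \cite{ChenMuga,Baksic}. For multimode interactions, Zhang \emph{et al.} \cite{Zhang} derived the transitionless driving term and approximated it with far-detuned couplings. Their protocol tolerates a delay between the pulses, but it is sensitive to the coupling strength.

Other work has mostly optimized one merit at a time. The loss from the intermediate state was minimized for known couplings in Refs.~\cite{WangChesi,Stefanatos,Evangelakos}. Robustness has been improved by shaping the adiabatic pulses \cite{Vasilev}, by reducing the lowest-order error sensitivity \cite{Song}, and by Slepian or Chebyshev windows designed in first-order perturbation theory \cite{Martinis,Ding}. Composite pulses reach exponentially small errors \cite{Low}, but their design does not control the transient populations. The closest work is that of Laforgue, Dridi and Gu\'erin \cite{Laforgue}. They found numerically a family of optimal resonant pulses which cancel a common amplitude error up to third order, and they observed that a lower loss requires a larger pulse area. To our knowledge, the law which links duration, robustness and loss at high accuracy has not been determined.

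In this article, we derive this law in the limit of large pulse area and give a protocol which attains it. It improves on the earlier protocols in three ways. First, its error is exponentially small on a whole window of coupling strengths, to all orders in the nonadiabatic coupling. Second, the integrated population of the intermediate mode can at the same time be arbitrarily close to its absolute minimum. Third, the balance between the error exponent and this population is proved to be optimal among real resonant pulses without reversals. The synthesis of a pulse from its response is taken from magnetic resonance and inverse scattering \cite{Pauly,Epstein,Magland,Shepelsky}, and our majorants are of the comb type \cite{Eremenko}. The new ingredients are the choice of the response, the estimate of the transient population, and the matching lower bound.

Section~\ref{sec2} introduces the model. Section~\ref{sec3} states the trade-off and the protocol. We apply it to photon-phonon interactions in Sec.~\ref{sec4}, treat further imperfections and dissipation in Sec.~\ref{sec5}, and conclude in Sec.~\ref{sec6}. The proofs are in the Appendices. All results are analytical.

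\section{Three-mode interactions and dark-mode control}\label{sec2}

Two modes $\hat a_1$ and $\hat a_2$ couple to an intermediate mode $\hat b$ through ($\hbar=1$)
\begin{equation}\label{H}
\hat H=\lambda\left[g_1(t)\hat a_1^\dagger\hat b+g_2(t)\hat a_2^\dagger\hat b\right]+\text{H.c.},\qquad |g_1|^2+|g_2|^2\le g_0^2 ,
\end{equation}
for $0\le t\le T$. The factor $\lambda$ is unknown and lies in a window $I=[\lambda_-,\lambda_+]$ with $0<\lambda_-<\lambda_+$. We allow $\lambda_+=\infty$. Time is measured in units of $1/g_0$ unless $g_0$ is displayed. The vector $\vec v=[\hat a_1,\hat b,\hat a_2]^T$ obeys
\begin{equation}\label{M}
i\frac{d\vec v}{dt}=\lambda M(t)\vec v,\qquad
M=\begin{bmatrix}0&g_1&0\\ g_1^*&0&g_2^*\\ 0&g_2&0\end{bmatrix}.
\end{equation}
A \emph{general} protocol may use complex couplings and add time-dependent detunings of the three modes, all independent of $\lambda$. A \emph{real resonant} protocol has real couplings and no detuning.

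We write the first column of the propagator as $[c_1,-iy,c_2]^T$. The transfer amplitude is $A(\lambda)=-c_2(T)$. When $A=1$, we have $\hat a_2(T)=-\hat a_1(0)$, so every state is transferred. The two figures of merit are
\begin{equation}\label{merit}
\varepsilon=\sup_{\lambda\in I}f(\lambda),\quad f(\lambda)=1-\re A(\lambda),
\qquad\text{and}\qquad N(\lambda)=\int_0^T|y|^2dt .
\end{equation}
We call $N$ the exposure. It controls the loss and the thermal noise caused by the intermediate mode (Sec.~\ref{sec5}).

The exposure has a familiar floor of order $1/T$ \cite{WangChesi,Stefanatos}, which follows for a general protocol from a short argument. The rate of change of $|y|$ is at most $\lambda$, so
\begin{equation}\label{ymax}
\max_t|y|^3\le 3\lambda N .
\end{equation}
The point $(|c_1|,|c_2|)$ has speed at most $\lambda|y|$ and lies at distance $\sqrt{1-|y|^2}$ from the origin. For $\varepsilon\le1$ and $\lambda\in I$, it turns by at least $\arcsin(1-\varepsilon)$. The Cauchy--Schwarz inequality gives $\lambda^2TN\ge\arcsin^2(1-\varepsilon)[1-(3\lambda N)^{2/3}]$. Hence, for $T\to\infty$ and $\varepsilon\to0$,
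\begin{equation}\label{floor}
N(\lambda)\ge[1-o(1)]\,N_0,\qquad N_0=\frac{\pi^2}{4\lambda^2g_0^2T}.
\end{equation}

For a real resonant protocol, with $\vec c=(c_1,c_2)$ and $\vec g=(g_1,g_2)$, Eq.~(\ref{M}) becomes
\begin{equation}\label{real}
\dot{\vec c}=-\lambda\vec g\,y,\qquad \dot y=\lambda\,\vec g\cdot\vec c .
\end{equation}
Let $g_1=\sin\theta$ and $g_2=\cos\theta$ with $\theta(0)=0$. The dark mode is $(\cos\theta,-\sin\theta)$. We use the known reduction to two levels \cite{VitanovStenholm} in the form
\begin{equation}\label{PQ}
\dot P_t=-qQ_t,\qquad \dot Q_t=i\lambda Q_t+qP_t,\qquad q=\dot\theta/2,\qquad (P_0,Q_0)=(1,0).
\end{equation}
Differentiation shows that the dark amplitude is $|P_t|^2-|Q_t|^2$ and that $\vec g\cdot\vec c+iy=2P_t^*Q_t$. If $\theta(T)=\pi/2$ modulo $2\pi$, we therefore have the exact relations
\begin{equation}\label{fQ}
f(\lambda)=2|Q_T(\lambda)|^2,\qquad |y(t)|\le 2|Q_t(\lambda)| .
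\end{equation}

\section{Optimal fast and robust quantum control}\label{sec3}

The trade-off is described by a parameter $\alpha\in[0,\lambda_-)$ and the function
\begin{equation}\label{rho}
\rho(z)=\sqrt{\frac{(z^2-\alpha^2)(z^2-\beta^2)}{(z^2-\lambda_-^2)(z^2-\lambda_+^2)}}\,.
\end{equation}
The number $\beta>\lambda_+$ is fixed by the equality of the two integrals in
\begin{equation}\label{curve}
r=\int_\alpha^{\lambda_-}|\rho(x)|\,dx=\int_{\lambda_+}^{\beta}|\rho(x)|\,dx,
\qquad \sigma=\frac{\alpha\beta}{\lambda_-\lambda_+}.
\end{equation}
For $\lambda_+=\infty$, the second integral and all factors containing $\beta$ or $\lambda_+$ are omitted. As $\alpha$ goes from $0$ to $\lambda_-$, the point $(r,\sigma)$ moves continuously from a point $(r_*,0)$ to $(0,1)$. The endpoint $r_*$ gives a bound of Chebyshev type,
\begin{equation}\label{cheb}
\varepsilon\ge C_I\,e^{-r_*T},
\end{equation}
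for every general protocol, where $C_I>0$ depends only on the window. These facts are proved in Appendix~\ref{appB}.

We call a family of real resonant protocols, indexed by $T$, \emph{reversal-free} if it satisfies one of the following conditions.
\begin{itemize}
\item[(i)] The couplings are nonnegative. They may otherwise be any measurable functions.
\item[(ii)] The couplings have any signs, but $|\vec g|$ has a positive lower bound and $|d\vec g/dt|$ has an upper bound, both independent of $T$.
\end{itemize}
Condition (i) covers all pulses which modulate only the drive powers. Condition (ii) covers the constant-amplitude pulses of Eq.~(\ref{PQ}) with bounded $\dot\theta$.

\medskip
\noindent\textbf{Theorem.} \emph{Fix the window $I$ and $\alpha\in(0,\lambda_-)$, and let $T\to\infty$.}

\emph{(a) There are pulses $g_1=\sin\theta$, $g_2=\cos\theta$, with $\max|\dot\theta|=O(T^{-1}\ln T)$, for which}
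\begin{equation}\label{main}
\varepsilon\le\exp\left[-rT+O(T^{5/6})\right],\qquad
N(\lambda)\le[1+o(1)]\,\frac{N_0}{\sigma}
\end{equation}
\emph{uniformly in $\lambda\in I$.}

\emph{(b) Every reversal-free family with $\varepsilon\le\exp[-rT+o(T)]$ has $N(\lambda)\ge[1-o(1)]N_0/\sigma$ for each $\lambda\in I$.}
\medskip

The pulses in (a) satisfy condition (ii), so the curve (\ref{curve}) is sharp. Parts (a) and (b) are proved in Appendices~\ref{appC} and \ref{appD}.

The pulses are obtained from an explicit response. Take the branch of $\rho$ which is analytic in the upper half-plane and tends to $1$ at infinity. Put $V(x)=\re\int_0^x\rho$ and $T'=T-T^{5/6}$. For $k=1,2,\dots$, let $x_k$ be the smallest positive solution of
\begin{equation}\label{zeros}
V(x_k)=\frac{2\pi}{T'}\sqrt{k^2-\frac1{16}}\,.
\end{equation}
With $\sinc x=(\sin x)/x$, we prescribe
\begin{equation}\label{B}
Q_T(\lambda)=e^{i\lambda T/2}B(\lambda),\qquad
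B(\lambda)=\frac{1}{\sqrt2}\,\sinc^{p}\!\left(\frac{T^{5/6}\lambda}{2p}\right)\prod_{k=1}^\infty\left(1-\frac{\lambda^2}{x_k^2}\right),
\end{equation}
where $p$ is a sufficiently large integer independent of $T$. The recursion in Appendix~\ref{appA} converts this response into $\theta(t)$, and the error is then exactly $f=2B^2$.

The zeros near the origin are those of a linear ramp of duration $\sigma T$. The gaps in the sequence of zeros suppress $B$ exponentially on $I$. Accordingly, $\theta$ converges to a linear ramp from $0$ to $\pi/2$ which occupies the central fraction $\sigma$ of the protocol. The exponential robustness comes from the small deviations from this ramp.

For the window $\lambda\ge1$, the curve has the closed form
\begin{equation}\label{elliptic}
r=\int_\sigma^1\sqrt{\frac{x^2-\sigma^2}{1-x^2}}\,dx=E(k)-\sigma^2K(k),\qquad k=\sqrt{1-\sigma^2},
\end{equation}
where $K$ and $E$ are the complete elliptic integrals. The same integral occurs in the asymptotics of prolate spheroidal functions \cite{Slepian}. Near $\sigma=1$ it gives $r\simeq\pi(1-\sigma)/2$. In this regime, the shortest reversal-free transfer with error $\varepsilon$ and exposure $N(1)$ takes the time
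\begin{equation}
g_0T\simeq\frac{\pi^2}{4g_0N(1)}+\frac2\pi\ln\frac1\varepsilon .
\end{equation}

The theorem has two consequences for general protocols. First, suppose that an accuracy with $\ln(1/\varepsilon)=o(T)$ is required. Letting $\alpha\to\lambda_-$ slowly enough, we attain the floor (\ref{floor}). Robustness of this degree therefore costs no exposure at leading order. Second, for every window,
\begin{equation}\label{chord}
r\ge(1-\sigma)\,r_*
\end{equation}
(Appendix~\ref{appB}). Our protocol with $\sigma=1/2$ and duration $2T$ thus reaches, at leading order, both bounds (\ref{floor}) and (\ref{cheb}) for duration $T$. No use of phases or detunings can save more than a factor of two in time.

\section{Application to photon-phonon interactions}\label{sec4}

Consider two cavities which share a mechanical mode and are driven near their red sidebands. After linearization and the rotating-wave approximation, the Hamiltonian is \cite{WangClerk,Tian,Zhang}
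\begin{equation}
\hat H_{\rm om}=\sum_{i=1,2}\left[\delta_i\hat a_i^\dagger\hat a_i+G_i(t)\left(\hat a_i^\dagger\hat b+\hat b^\dagger\hat a_i\right)\right].
\end{equation}
Our protocol uses $\delta_i=0$, $G_1=\lambda g_0\sin\theta$ and $G_2=\lambda g_0\cos\theta$. It needs only the two existing drives, and $N$ is the time integral of the phonon number per transferred photon.

The protocol of Ref.~\cite{Zhang} uses $\delta_i=\delta\gg G_i$ and $G_1=G_2=(\delta\dot\theta)^{1/2}$, with $\theta=(\pi/2)/[1+e^{-\nu(t-5/\nu)}]$. We evaluate it within the adiabatic elimination used there, neglecting the tails of $\dot\theta$. The bright mode carries half of the photon, so the phonon number at $\lambda=1$ is $\dot\theta/\delta$, and $N=\pi/(2\delta)$. The peak coupling is $g_0^2=\pi\delta\nu/4$. For the symmetric interval $T=10/\nu$, this gives
\begin{equation}
N(1)=5N_0,\qquad |A(\lambda)|^2=\sin^2(\pi\lambda^2/2).
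\end{equation}
A coupling error of $10\%$ therefore costs about $10\%$ of the efficiency, whatever the pulse area. At the same large $g_0T$, Eq.~(\ref{main}) lowers the exposure by the factor $5\sigma$, which can approach five, and makes the error exponentially small on the whole window.

The same pulses also transfer many modes at once. Let $\hat a_1$, $\hat a_2$ and $\hat b$ be registers of equal size, with $\hat H=g_1\hat a_1^\dagger\Lambda\hat b+g_2\hat a_2^\dagger\Lambda\hat b+\text{H.c.}$ Here $\Lambda$ is an unknown complex matrix whose singular values lie in $I$. Its singular value decomposition splits the system into copies of Eq.~(\ref{H}) \cite{MorrisShore}. The transfer matrix is $A(\sqrt{\Lambda\Lambda^\dagger})$. Since $A$ is real, it is within $\varepsilon$ of the identity in operator norm, for any number of modes.

\section{Analysis of other imperfections and dissipation}\label{sec5}

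We first allow a delay $\Delta t$ and independent errors in the two couplings,
\begin{equation}
G_1=\lambda_1\sin\theta(t-\Delta t),\qquad G_2=\lambda_2\cos\theta(t).
\end{equation}
The angle is held at its end values outside $[0,T]$, and the drives stay on for $-|\Delta t|\le t\le T+|\Delta t|$. Fix $\lambda_1,\lambda_2>0$, and let $|\Delta t|\le\sigma'T$ with a fixed $\sigma'<\sigma$. Since $\theta$ converges to a ramp of duration $\sigma T$, the total coupling $\tilde g=(G_1^2+G_2^2)^{1/2}$ stays bounded away from zero.

Equation~(\ref{PQ}) holds with $\lambda$ replaced by $\tilde g(t)$ and $q$ by $\tilde q$, half the derivative of the new mixing angle. At the final time,
\begin{equation}
Q=\int\tilde q(t)P_t\exp\left[i\int_t^{T+|\Delta t|}\tilde g\,dt'\right]dt .
\end{equation}
Appendix~\ref{appC} shows that $\int|\dot\theta|dt=O(1)$ and that $\dot\theta$ has total variation $O(T^{-2/3})$. Hence the maximum and the total variation of $\tilde qP_t/\tilde g$ are $O(T^{-2/3})$. One integration by parts gives a transfer error $2|Q|^2=O(T^{-4/3})$. The error thus vanishes for any fixed imbalance, even when the delay is a fixed fraction of $T$. The exponential rate is claimed only for the common error $\lambda$.

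We now include the cavity decay $\kappa$ and the mechanical damping $\gamma_m$. With $\Gamma=\mathrm{diag}(\kappa,\gamma_m,\kappa)$, the Langevin equation is $d\vec v/dt=-(i\lambda M+\Gamma/2)\vec v+\Gamma^{1/2}\vec v_{\rm in}$. Its solution gives
\begin{equation}
-\hat a_2(T)=\chi(0)\,\vec v(0)+\int_0^T\chi(t)\,\Gamma^{1/2}\vec v_{\rm in}(t)\,dt ,
\end{equation}
where $-\chi(t)$ is the last row of the damped propagator from $t$ to $T$. Let cavity 2 and the optical baths start in the vacuum. Let the oscillator and its bath have the thermal occupation $n_{\rm th}$. The output for every input state is then determined by the damped amplitude $A_\Gamma=\chi_1(0)$ and the number of added quanta,
\begin{equation}
n_{\rm add}=n_{\rm th}\left[\gamma_m\int_0^T|\chi_b|^2dt+|\chi_b(0)|^2\right].
\end{equation}

Let $\chi^0$ be the undamped row. By unitarity, its adjoint is within $\sqrt{2\varepsilon}$ of $[c_1,-iy,c_2]^T$ at all times. The damped propagator is a contraction, so Duhamel's formula gives $\|\chi(t)-e^{-\kappa(T-t)/2}\chi^0(t)\|\le\frac12|\gamma_m-\kappa|\int_0^T|\chi_b^0|dt'$. It follows that
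\begin{equation}
|\chi_b(t)|\le|y(t)|+\zeta,\qquad
\zeta=\sqrt{2\varepsilon}+\tfrac12|\gamma_m-\kappa|\left(\sqrt{TN}+T\sqrt{2\varepsilon}\right).
\end{equation}
Using $y(0)=0$, and Duhamel's formula once more for the amplitude, we obtain
\begin{align}
n_{\rm add}&\le n_{\rm th}\left[\gamma_m\left(\sqrt N+\zeta\sqrt T\right)^2+\zeta^2\right],\\
\left|A_\Gamma-e^{-\kappa T/2}A\right|&\le\tfrac12|\gamma_m-\kappa|\sqrt N\left(\sqrt N+\zeta\sqrt T\right).
\end{align}
For our pulses with $g_0T\to\infty$ and $(\kappa+\gamma_m)T\to0$, we have $\zeta\sqrt T=o(\sqrt N)$. Uniformly on the window,
\begin{equation}
n_{\rm add}\le[1+o(1)]\,\frac{\pi^2\gamma_mn_{\rm th}}{4\sigma\lambda^2g_0^2T}
+n_{\rm th}\,O\!\left(\varepsilon+\frac{(\gamma_m-\kappa)^2}{g_0^2}\right).
\end{equation}
The last term comes from the initial phonons. Their nonadiabatic leakage into the output is exponentially small, even though the coupling is not known precisely.

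\section{Conclusion}\label{sec6}

We have constructed a protocol for multimode state transfer whose error is exponentially small on a window of coupling strengths, while the exposure of the intermediate mode stays as close to its minimum as desired. Equation~(\ref{curve}) gives the exact asymptotic price of robustness for reversal-free resonant pulses. The protocol uses only the existing couplings and also tolerates delay and imbalance. Two questions remain open. We have not optimized the corrections at finite $g_0T$. We also do not know whether reversals, phase modulation or detunings can beat the curve, although they cannot save more than a factor of two in time.

\appendix

\section{INVERSE SCATTERING ALGORITHM FOR THE MIXING ANGLE}\label{appA}

The two lemmas below are versions of the Zakharov--Shabat energy formula and of the Shinnar--Le Roux algorithm \cite{ZS,Pauly,Epstein,Magland,Shepelsky}. We prove the forms which we need. Throughout the Appendices, $C$ denotes constants independent of $T$. Standard results on entire functions and Hardy spaces can be found in Ref.~\cite{Levin}.

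The solutions of Eq.~(\ref{PQ}) are entire in $\lambda$. Their norm is $1$ on the real axis, at most $1$ above it, and at most $e^{t|\im\lambda|}$ below it. At $\lambda=0$ they equal $(\cos\frac\theta2,\sin\frac\theta2)$. Rotating $(P,Q)$ by $-\theta/2$ removes $q$ and leaves coefficients which are continuous in $\theta$. Hence $\theta$ may have jumps, and uniform convergence of $\theta$ implies convergence of $(P_T,Q_T)$ for every complex $\lambda$. Define
\begin{equation}
\mathcal E[Q]=-\frac1{2\pi}\int_{-\infty}^\infty\ln\left(1-|Q(\lambda)|^2\right)d\lambda .
\end{equation}

\noindent\textbf{Lemma 1.} \emph{For real $q\in L^2(0,T)$, we have $\mathcal E[Q_T]\le\int_0^Tq^2dt$.}

\emph{Proof.} For $Y>0$,
\begin{equation}\label{largeY}
YQ_t(iY)=\int_0^tYe^{-Y(t-t')}q(t')P_{t'}(iY)\,dt',\qquad 1-P_t(iY)=\int_0^tq(t')Q_{t'}(iY)\,dt' .
\end{equation}
Young's inequality gives $|1-P_t(iY)|\le\|q\|_2^2/Y$. Thus $YQ_t(iY)\to q(t)$ as $Y\to\infty$, in $L^2$ and almost everywhere, and $Y[1-P_T(iY)]\to\int q^2dt$. Since $P_T$ is bounded in the upper half-plane, the Poisson inequality gives
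\[
-Y\ln|P_T(iY)|^2\ge-\frac1\pi\int\frac{Y^2}{\lambda^2+Y^2}\ln\left(1-|Q_T(\lambda)|^2\right)d\lambda .
\]
The claim follows as $Y\to\infty$. \hfill$\square$

In particular, $Q_t$ is square integrable in $\lambda$, and $Q_t(-\lambda)=Q_t(\lambda)^*$. By the Paley--Wiener theorem, it is the Fourier transform of a real function in $L^2(0,t)$.

\medskip
\noindent\textbf{Lemma 2.} \emph{Let $Q(\lambda)=\int_0^T\hat Q(t)e^{i\lambda t}dt$ with real $\hat Q\in L^2$, and let $Q_{\max}=\sup_{\mathbb R}|Q|<1$. There is a real $q$ with $Q_T=Q$ and $\int_0^Tq^2dt=\mathcal E[Q]$. Moreover, $P_T(0)>0$, and $|P_T|^2\ge1-Q_{\max}^2$ for $\im\lambda\ge0$.}

\emph{Proof.} Put $d=T/n$ and define the real polynomial
\[
Q^{(n)}(w)=\sum_{j=0}^nw^j\int_0^T\hat Q(t)\max(0,1-|t/d-j|)\,dt .
\]
Then $Q^{(n)}(e^{i\lambda d})\to Q(\lambda)$ as $n\to\infty$. Poisson summation gives
\begin{equation}\label{period}
Q^{(n)}(e^{i\lambda d})=\sum_{k\in\mathbb Z}\sinc^2(\lambda d/2+\pi k)\,Q(\lambda+2\pi k/d).
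\end{equation}
The weights sum to one, so $|Q^{(n)}|\le Q_{\max}$ on the unit circle. By the Fej\'er--Riesz theorem, there is a real polynomial $P^{(n)}$ of degree at most $n$ with $|P^{(n)}|^2+|Q^{(n)}|^2=1$ on the circle, without zeros in the closed disk, and with $P^{(n)}(0)>0$. It satisfies $P^{(n)}(1)>0$ and, by the minimum principle, $|P^{(n)}|^2\ge1-Q_{\max}^2$ in the disk.

At fixed $n$, for $j=n,\dots,1$, set
\begin{equation}\label{strip}
\varphi_j=\arctan\frac{Q^{(j)}(0)}{P^{(j)}(0)},\qquad
\begin{bmatrix}P^{(j-1)}\\ wQ^{(j-1)}\end{bmatrix}
=\begin{bmatrix}\cos\varphi_j&\sin\varphi_j\\-\sin\varphi_j&\cos\varphi_j\end{bmatrix}
\begin{bmatrix}P^{(j)}\\ Q^{(j)}\end{bmatrix}.
\end{equation}
This angle makes $Q^{(j-1)}$ a polynomial. The unit norm on the circle implies that the coefficient vectors of $w^0$ and $w^j$ are orthogonal, so $P^{(j-1)}$ also has degree at most $j-1$. In addition, $P^{(j-1)}(0)=P^{(j)}(0)/\cos\varphi_j>0$. The recursion ends with a constant vector $(\cos\varphi_0,\sin\varphi_0)$, where $|\varphi_0|<\pi/2$.

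Read backwards with $w=e^{i\lambda d}$, Eq.~(\ref{strip}) is the evolution (\ref{PQ}) for an angle which jumps by $2\varphi_j$ at $t=jd$. Since $P^{(n)}(0)=\prod_j\cos\varphi_j$, Jensen's formula gives
\[
\frac1d\sum_j\varphi_j^2\le-\frac1d\sum_j\ln\cos^2\varphi_j
=-\frac1{2\pi}\int_{-\pi/d}^{\pi/d}\ln\left(1-|Q^{(n)}(e^{i\lambda d})|^2\right)d\lambda\le\mathcal E[Q].
\]
The last step uses Eq.~(\ref{period}) and the convexity of $-\ln(1-|z|^2)$. A subsequence of the step functions with values $\varphi_j/d$ therefore converges weakly to some $q$ with $\int q^2dt\le\mathcal E[Q]$. The staircase angles converge uniformly to $2\int_0^tq\,dt'$, so the responses converge. Lemma 1 gives the opposite inequality. \hfill$\square$

We also need the state at intermediate times. Suppose that $|P_T|$ has a positive lower bound for $\im\lambda\ge0$. For real $\lambda$, the propagator of Eq.~(\ref{PQ}) from $t$ to $T$ has columns $(\tilde P,\tilde Q)$ and $e^{i\lambda(T-t)}(-\tilde Q^*,\tilde P^*)$. Inverting it gives
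\begin{equation}\label{split}
h_t:=e^{-i\lambda(T-t)}\frac{\tilde PQ_T}{P_T}=\frac{Q_t}{P_T}+e^{-i\lambda(T-t)}\tilde Q .
\end{equation}
The two terms on the right belong to the Hardy spaces $H^2$ of the upper and the lower half-plane, respectively. Hence
\begin{equation}
\frac{Q_t(z)}{P_T(z)}=\frac1{2\pi i}\int\frac{h_t(\mu)}{\mu-z}\,d\mu,\qquad \im z>0 .
\end{equation}
If $h_t$ is integrable, we let $z=iY\to i\infty$ and use Eq.~(\ref{largeY}). This gives, for almost every $t$,
\begin{equation}\label{disp}
q(t)=\frac1{2\pi}\int h_t(\mu)\,d\mu,\qquad
\frac{zQ_t(z)}{P_T(z)}=iq(t)+\frac1{2\pi i}\int\frac{\mu h_t(\mu)}{\mu-z}\,d\mu .
\end{equation}

\section{THE TRADE-OFF CURVE AND A GROWTH BOUND}\label{appB}

Let $\lambda_+<\infty$, and divide both integrals in Eq.~(\ref{curve}) by $(\beta^2-\lambda_+^2)^{1/2}$. The first then decreases strictly with $\beta$, and the second increases strictly. The first is larger for $\beta$ near $\lambda_+$, and the second is larger for large $\beta$. Hence $\beta$ exists, is unique, and is continuous in $\alpha$. As $\alpha\to\lambda_-$, the first integral tends to zero for each fixed $\beta>\lambda_+$, while the second does not. Thus $\beta\to\lambda_+$ and $(r,\sigma)\to(0,1)$. For $\lambda_+=\infty$, the continuity and this limit are immediate.

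Define $u(z)=\im\int_0^z\rho$ for $\im z\ge0$, and $u(z^*)=u(z)$. We call $[-\alpha,\alpha]$, $\pm I$ and $\pm[\beta,\infty)$ the bands. The first is omitted if $\alpha=0$, and the last two if $\lambda_+=\infty$. The boundary value of $\rho$ is positive inside the bands. It equals $-i|\rho|$ on $(\alpha,\lambda_-)$ and $i|\rho|$ on $(\lambda_+,\beta)$.

Therefore $u$ is even, continuous, subharmonic, and harmonic outside the bands. It equals $-r$ on $\pm I$, vanishes on the other bands, and is nonpositive on $\mathbb R$. Since $\rho=1+O(z^{-2})$, the difference $u-|\im z|$ is bounded, and so $u\le|\im z|$. For $\alpha>0$ we also have
\begin{equation}\label{urep}
u(z)=\sigma|\im z|+O(|z|^3)\quad(z\to0),\qquad
u(z)=\frac1\pi\int_0^\infty\ln\left|1-\frac{z^2}{x^2}\right|dV(x).
\end{equation}
In the second formula, both sides have the same Laplacian, are even, vanish at $0$, and grow at most linearly. Their difference is thus zero.

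Now consider a general protocol, and extend $f$ by $f(z)=1-[A(z)+A(z^*)^*]/2$. This function is entire, with $f(0)=1$ and $|f(z)|\le2e^{T|\im z|}$. It is even, because $\hat b\to-\hat b$ reverses the sign of $\lambda$. Let $\omega$ be the bounded harmonic function outside the bands which equals $1$ on $\pm I$ and $0$ on the other bands.

Outside the bands, $\ln|f|-Tu-(\ln\varepsilon+rT)\omega$ is subharmonic and bounded above. On the bands it is at most $\ln2$. The Phragm\'en--Lindel\"of principle gives
\begin{equation}\label{growth}
\ln|f(z)|\le\ln2+Tu(z)+(\ln\varepsilon+rT)\,\omega(z).
\end{equation}
For $\alpha=0$ we have $\omega(0)>0$. Setting $z=0$ proves Eq.~(\ref{cheb}) with $C_I=2^{-1/\omega(0)}$.

Finally, let $\alpha>0$, and let $u_0$ be the function $u$ for $\alpha=0$. The same principle, applied to the subharmonic function $\sigma|\im z|+(1-\sigma)u_0$, gives
\[
\sigma|\im z|+(1-\sigma)u_0(z)-u(z)\le[r-(1-\sigma)r_*]\,\omega(z).
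\]
At $z=iY\to0$, the left side is $O(Y^2)$, while $\omega(iY)/Y$ has a positive limit by Hopf's lemma. This proves Eq.~(\ref{chord}).

\section{ERROR AND EXPOSURE OF THE PROTOCOL}\label{appC}

\emph{The response away from the origin.} Let $S(z)$ be the infinite product in Eq.~(\ref{B}), and let $n(x)$ count the $x_k$ in $(0,x]$. The ratio $V(x)/x$ lies between two positive constants. By Eq.~(\ref{zeros}), the difference $D(x)=n(x)-T'V(x)/2\pi$ obeys $|D(x)|\le C\min(1,Tx)$. Equation~(\ref{urep}) and an integration by parts give
\[
\ln|S(z)|-\frac{T'}2u(z)=-\int_0^\infty D(x)\re\left[\frac1{x-z}+\frac1{x+z}-\frac2x\right]dx .
\]
For $|\im z|\ge1/T$, the range $x\le2|z|+1$ contributes at most $C\ln[T(2+|z|)]$, and the rest contributes $O(1)$. Thus, for some constant $C_0$,
\begin{equation}\label{Sglobal}
|S(z)|\le[T(2+|z|)]^{C_0}e^{T'u(z)/2},\qquad |\im z|\ge1/T .
\end{equation}
The zeros of $S$ are real, so $|S|$ increases with $|\im z|$. It follows that $B$ has exponential type at most $T/2$, and that $|S(\lambda)|\le|S(\lambda+i/T)|$.

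For every real $\lambda$, we have $u(\lambda+i/T)\le1/T$. On $I$, we have $u(\lambda+i/T)\le-r+CT^{-1/2}$, because $\rho$ has only inverse square root singularities. For $|\lambda|\ge T^{-2/3}$, the sinc factor is at most $C[T^{1/6}(1+|\lambda|)]^{-p}$. Choosing $p\ge6(C_0+4)$, we obtain
\begin{align}
|B(\lambda)|&\le CT^{-4}(1+|\lambda|)^{-4}, && |\lambda|\ge T^{-2/3},\label{Btail}\\
|B(\lambda)|&\le\exp\left[-rT/2+O(T^{5/6})\right], && \lambda\in I.\label{BI}
\end{align}

\emph{The response near the origin.} Put $\xi_k=T'x_k$ and $\xi_k^0=(2\pi/\sigma)(k^2-1/16)^{1/2}$. The $\xi_k^0$ are the positive zeros of
\begin{equation}
B_\infty(x)=\frac\pi4\sinc\sqrt{\frac{\sigma^2x^2}4+\frac{\pi^2}{16}}=\frac1{\sqrt2}\prod_{k}\left[1-\frac{x^2}{(\xi_k^0)^2}\right].
\end{equation}
Up to a phase, $B_\infty$ is the response to the constant $q=\pi/(4\sigma)$ on an interval of length $\sigma$. Lemma 1 gives $\mathcal E[B_\infty]\le\pi^2/(16\sigma)$.

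Both $\xi_k$ and $\xi_k^0$ are comparable to $k$. Since $V(x)=\sigma x+O(x^3)$, we have $|\xi_k-\xi_k^0|\le C\min(k,k^3/T^2)$. In particular, $B(x/T)\to B_\infty(x)$ locally uniformly.

To obtain a uniform bound, take $\im x=1$ and $|\re x|\le T^{1/3}$. For $\xi$ between $\xi_k$ and $\xi_k^0$, the derivative of $\ln(1-x^2/\xi^2)$ with respect to $\xi$ has modulus $2|x|^2/(\xi|\xi^2-x^2|)$. This is always at most $C|x|/k$. It is at most $C|x|^2/k^3$ for $k>C_1T^{1/3}$, if $C_1$ is large enough. Hence
\[
\left|\ln\frac{|S(x/T')|}{\sqrt2\,|B_\infty(x)|}\right|
\le CT^{1/3}\sum_{k\le C_1T^{1/3}}\frac{k^2}{T^2}+CT^{2/3}\sum_k\min(k^{-2},T^{-2})=O(T^{-1/3}).
\]
On this segment, $|B_\infty(x)|\le C/(1+|x|)$. The monotonicity of $|S|$ in $\im z$, together with Eq.~(\ref{Btail}), gives
\begin{equation}\label{Bdom}
|B(\lambda)|\le\frac{C}{1+T|\lambda|}\qquad\text{for all real }\lambda .
\end{equation}
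Consequently $\sup_{\mathbb R}|B|\to\sup_{\mathbb R}|B_\infty|=1/\sqrt2$.

\emph{The pulse.} The function $B$ is real, even and square integrable, with type at most $T/2$. For large $T$, Lemma 2 therefore applies to $e^{i\lambda T/2}B$. At $\lambda=0$, it gives $\theta(T)=\pi/2$ modulo $4\pi$. Equations~(\ref{fQ}) and (\ref{BI}) prove the error bound in Eq.~(\ref{main}). By Eq.~(\ref{Bdom}) and dominated convergence,
\begin{equation}\label{energy}
\lim_{T\to\infty}T\int_0^T\dot\theta^2dt=4\,\mathcal E[B_\infty]\le\frac{\pi^2}{4\sigma}.
\end{equation}
This also shows that $\int|\dot\theta|dt=O(1)$.

Since $|h_t|\le C|B|$, Eqs.~(\ref{Btail}) and (\ref{Bdom}) give, uniformly in $t$,
\begin{equation}\label{moments}
\int|h_t|\,d\mu=O(T^{-1}\ln T),\qquad \int|\mu h_t|\,d\mu=O(T^{-5/3}).
\end{equation}
The first formula in Eq.~(\ref{disp}) yields $|\dot\theta|=O(T^{-1}\ln T)$. We differentiate that formula and use $|\partial_t\tilde P|\le|q(t)|$ to find $|\ddot\theta|=O(T^{-5/3})$. The total variation of $\dot\theta$ is thus $O(T^{-2/3})$.

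\emph{The exposure.} We estimate the Cauchy integral in Eq.~(\ref{disp}) as $z\to\lambda\in I$. Let $F(\mu)=\mu h_t(\mu)$. The functions $\mu B$, $\tilde P$ and $P_T$ have type at most $T$, and they are bounded on $\mathbb R$ by $C/T$, $1$ and $1$. Bernstein's inequality and the lower bound on $|P_T|$ give $|F'|\le C$.

For $0\le x\le\lambda_-/2$, Eq.~(\ref{Btail}) gives $|F(\lambda\pm x)|\le CT^{-4}$. Hence $|F(\lambda+x)-F(\lambda-x)|\le C\min(x,T^{-4})$. By the Plemelj formula, this range contributes $O(T^{-4}\ln T)$. The remaining range contributes $O(T^{-5/3})$ by Eq.~(\ref{moments}). With Eq.~(\ref{fQ}) and $|P_T|\le1$, we conclude that
\begin{equation}
\lambda|y(t)|\le|\dot\theta(t)|+O(T^{-5/3})
\end{equation}
uniformly in $t$ and $\lambda\in I$. Therefore $\lambda\sqrt N\le\|\dot\theta\|_2+O(T^{-7/6})$, and Eq.~(\ref{energy}) completes the proof of part (a).

\emph{The limiting shape.} By Eq.~(\ref{energy}), the functions $Tq(Ts)$ are bounded in $L^2(0,1)$. Let $q_\infty$ be a weak limit point. Its response is $e^{ix/2}B_\infty(x)$, and the modulus of its function $P$ has a positive lower bound in the upper half-plane.

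For $s\ge(1+\sigma)/2$, the function $h_s$ of Eq.~(\ref{split}) lies in the upper Hardy space, so $\tilde Q=0$. At $x=0$, this says that $\sin\int_s^1q_\infty=0$ for all such $s$. Thus $q_\infty$ vanishes there. Time reversal changes a response $(P,Q)$ on $[0,1]$ into $(P,e^{ix}Q^*)$, which here is the same pair. Hence $q_\infty$ also vanishes for $s\le(1-\sigma)/2$.

We have $\int q_\infty=\pi/4$ modulo $2\pi$ and $\int q_\infty^2\le\pi^2/(16\sigma)$. Equality must then hold in the Cauchy--Schwarz inequality, so $q_\infty=\pi/(4\sigma)$ on the central interval. Therefore $\theta(Ts)$ converges uniformly to the linear ramp, and $\theta(T)=\pi/2$ for large $T$.

\section{OPTIMALITY OF THE TRADE-OFF}\label{appD}

Fix $\lambda\in I$, and take a sequence of protocols as in part (b) with $TN(\lambda)\to L<\infty$. We must show that $\lambda^2L\ge\pi^2/(4\sigma)$. We pass to subsequences freely.

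\emph{The limiting protocol.} Put $s=t/T$ and $Y_T(s)=Ty(Ts)$. Then $\int_0^1Y_T^2ds\to L$ and $d\vec c/ds=-\lambda\vec g\,Y_T$. Thus $\vec c$ converges uniformly, and its derivative converges weakly in $L^2$. By Eq.~(\ref{ymax}), $\max|y|\to0$. The limit therefore has the form $(\cos\vartheta,-\sin\vartheta)$, with $\vartheta'\in L^2$, $\vartheta(0)=0$, and $\vartheta(1)=\pi/2$ modulo $2\pi$.

Let $\vec n=(\sin\vartheta,\cos\vartheta)$. Equation~(\ref{real}) gives $\lambda\int_0^s\vec g\cdot\vec c\,ds'=y/T\to0$, so a weak limit of $\vec g$ is parallel to $\vec n$. For some function $m$ with $|m|\le1$, we have the weak limits
\begin{equation}\label{weak}
\vec g\rightharpoonup m\,\vec n,\qquad \lambda(\vec g\cdot\vec n)Y_T\rightharpoonup\vartheta' .
\end{equation}

\emph{Absence of reversals.} We claim that we may assume
\begin{equation}\label{sign}
0\le\vec g\cdot\vec n\le1 .
\end{equation}
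In case (i), the components of $m\vec n$ are nonnegative. Hence $m=0$ on the open set where $\sin\vartheta\cos\vartheta<0$. Bounded nonnegative functions with weak limit zero converge in $L^2$, so $\vartheta'=0$ on that set. As $\vartheta$ is continuous and starts at $0$, the set is empty. Thus $0\le\vartheta\le\pi/2$, which gives Eq.~(\ref{sign}).

In case (ii), $\dot y=\lambda\vec g\cdot\vec c$ is Lipschitz in $t$ with a constant independent of $T$. Since $\max|y|\to0$, it follows that $\max|\vec g\cdot\vec c|\to0$. The lower bound on $|\vec g|$ then keeps the continuous function $\vec g\cdot\vec n$ away from zero. Replacing $\vec g$ by $-\vec g$ if necessary, which changes neither $f$ nor $N$, gives Eq.~(\ref{sign}).

\emph{The cost of the limit.} By Eq.~(\ref{sign}), $m\ge0$. Also, for every continuous real function $\phi$,
\[
\lambda^2Y_T^2\ge2\phi\,\lambda(\vec g\cdot\vec n)Y_T-\phi^2(\vec g\cdot\vec n)^2
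\ge2\phi\,\lambda(\vec g\cdot\vec n)Y_T-\phi^2\,\vec g\cdot\vec n .
\]
Integrating and using Eq.~(\ref{weak}), we find $\lambda^2L\ge\int(2\phi\vartheta'-\phi^2m)ds$. The functional $\phi\mapsto\int\phi\vartheta'ds$ thus has squared norm at most $\lambda^2L$ on $L^2(m\,ds)$. By the Riesz representation theorem, $\vartheta'=mw$ with $\int w^2m\,ds\le\lambda^2L$. In terms of the pulse area $\tau=\int_0^sm\,ds'$, the angle $\vartheta$ is therefore absolutely continuous, with
\begin{equation}\label{cost}
\int\left(\frac{d\vartheta}{d\tau}\right)^2d\tau\le\lambda^2L .
\end{equation}
Let $Q(x)$ be the response (\ref{PQ}) of the unit-amplitude protocol $\vartheta(\tau)$. Then $|Q(0)|=1/\sqrt2$, and Lemma 1 gives $\mathcal E[Q]\le\lambda^2L/4$.

\emph{Robustness limits the bandwidth of $Q$.} Evaluate the original protocols at the coupling factor $x/T$, with $x$ complex and fixed. Their propagators solve $i\,dU/ds=xM(Ts)U$, so they are uniformly Lipschitz in $s$. Passing to the limit in the integral equation with Eq.~(\ref{weak}), we obtain the propagator of the limiting protocol. By Eq.~(\ref{fQ}),
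\[
f(x/T)\to2Q(x)Q(x^*)^* .
\]

We now use Eq.~(\ref{growth}) at $z=x/T$. By assumption, $\ln\varepsilon+rT\le o(T)$. The function $\omega$ is nonnegative and vanishes on $(-\alpha,\alpha)$, so the reflection principle gives $\omega(x/T)=O(1/T)$. Together with Eq.~(\ref{urep}), this yields
\begin{equation}
|Q(x)Q(x^*)^*|\le e^{\sigma|\im x|}.
\end{equation}
The product on the left is the Fourier transform of the autocorrelation of the real kernel $\hat Q$. By the Paley--Wiener theorem, this autocorrelation is supported in $[-\sigma,\sigma]$. Titchmarsh's convolution theorem states that the convex hulls of compact supports add under convolution. Hence $\hat Q$ is supported in an interval of length $\sigma$.

\emph{Comparison with a pulse of duration $\sigma$.} Shift $\hat Q$ to $[0,\sigma]$ and multiply it by $\eta\in(0,1)$. Lemma 2 gives a function $q$ on $[0,\sigma]$ with $|\sin\int q|=\eta/\sqrt2$ and $\int q^2=\mathcal E[\eta Q]\le\mathcal E[Q]$. By the Cauchy--Schwarz inequality,
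\begin{equation}
\arcsin^2\frac{\eta}{\sqrt2}\le\sigma\,\mathcal E[Q]\le\frac{\sigma\lambda^2L}{4}.
\end{equation}
Letting $\eta\to1$ gives $\lambda^2L\ge\pi^2/(4\sigma)$, which proves part (b).

\end{document}
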